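\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\mathit{Aut}}
\newcommand{\Sym}{\mathit{Sym}}
\newcommand{\Alt}{\mathit{Alt}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\diag}{\mathrm{diag}}

\title{The $3C$ moonshine path by one octonion multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griess and Lam joined the $3C$-node of the extended $E_8$-diagram to the Leech lattice and the Monster. We give a short proof of their theorems. We glue $A_2\otimes E_8$ to $\sqrt3E_8$ by multiplication, modulo $3$, by an integral octonion attached to the node. This map has exactly nine lifts which double lengths, and their sum is zero. It follows that the overlattice has no roots and that its stabilizer is $\Sym_3\times 2{\cdot}\Alt_9$.
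\end{abstract}

\tableofcontents

\section{Introduction}

McKay observed in 1979 that the products of two $2A$-involutions of the Monster fall into nine classes, whose orders are the marks of the extended $E_8$-diagram \cite{McK}.
\[
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3C&&&&\\
&&&&&&&&&&|&&&&\\
1A&-&2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B
\end{array}
\]
Glauberman and Norton \cite{GN} refined this in 2001. Let the pair $x,y$ belong to a node, and let $z$ be a suitable $2B$-involution commuting with both. Modulo its largest normal $2$-subgroup, $C(x,y,z)$ resembles one half of the Weyl group of the diagram that remains when the node is deleted. For $3C$ the remaining diagram is $A_8$, and the half is $\Alt_9$.

Griess and Lam \cite{GL} accounted for the $3C$-case by a chain of constructions with lattices and vertex operator algebras (VOAs), which they call a moonshine path. Their results are Theorems 1.2--1.5 of \cite{GL}. The hardest one says that a certain gluing of $A_2\otimes E_8$ and $\sqrt3E_8$ is the Leech lattice $\Lambda$ and has stabilizer $\Sym_3\times2{\cdot}\Alt_9$. Its proof uses a triality automorphism of $\Spin^+(8,3)$ which normalizes $2^2{\cdot}\Omega^+(8,2)$, maximality theorems in $Sp(6,2)$ and in the Weyl group of $E_8$, and a classification theorem for multiply transitive groups. A second argument, in \cite[Appendix A]{GL}, takes $\Lambda$ and the structure of its isometry group as known. The VOA part of the path quotes the classification of rootless pairs of $\sqrt2E_8$-lattices \cite{GLee} and that of Ising vectors in $V_{\sqrt2E_8}^+$ \cite{LSY}.

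We prove all four theorems without any of these tools. The choice of lattices, and the idea that half-spin modules cause the loss of half the Weyl group, are due to Griess and Lam. Our contribution is an explicit formula for the gluing map, together with two short arguments on lengths, \eqref{nine} and \eqref{rootless}, which replace the finite group theory. Triality enters only as the multiplicativity of the octonion norm.

There are well-known constructions of $\Lambda$ from three copies of $E_8$, by Lepowsky and Meurman \cite{LM} and, with octonions, by Wilson \cite{W1} and Nasmith \cite{Na}. They work modulo $2$, and an embedding of $A_2\otimes E_8$ can be read off from them. Wilson \cite{W2} also exhibits the subgroups of the Suzuki chain, of which $\Sym_3\times 2{\cdot}\Alt_9$ is one, in octonionic terms. Here we work modulo $3$, and we show that the group is the whole stabilizer without knowing anything about $O(\Lambda)$. Lifting permutations to a Clifford algebra goes back to Schur \cite{Sch}. Formula \eqref{casimir} expresses the coset construction of Goddard, Kent and Olive \cite{GKO}; see \cite{CL} for its use with the $3C$-algebra.

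\subsection{The strategy in brief}

The node determines nine vectors $v_1,\dots,v_9$ of norm $8$ in $E_8$. They are congruent modulo $3$, their sum is $0$, and the Weyl group of $A_8$ permutes them. We use them twice.

\medskip
\noindent{\bf By exponentiation:} $v_1$ $\rightarrow$ an automorphism $r$ of $V_{E_8}$ $\rightarrow$ a conjugate of $r$ which permutes the root spaces $\rightarrow$ two Ising vectors in $V_{A_2\otimes E_8}^+$.

\medskip
\noindent{\bf By multiplication:} $v_1$ $\rightarrow$ a gluing map $\beta$ $\rightarrow$ a Leech lattice containing $A_2\otimes E_8$ $\rightarrow$ an action of the stabilizer on the nine lifts of $\beta$ $\rightarrow$ $\Alt_9$.

\subsection{The steps and the main theorems}

Write $E$ for the $E_8$-lattice, and put $Q:=A_2\otimes E$ and $R:=\sqrt3E$.

\medskip
\noindent{\bf Step I.} Let $r$ be the automorphism of $V_E$ given by a nontrivial character of $E/A_8$. Let $M:=\{(x,x)\mid x\in E\}$, let $e\in V_M\subset V_E\otimes V_E$ be the standard Ising vector, and put $f:=(r\otimes1)e$. The subVOA $U:=\la e,f\ra$ is the $3C$-algebra of \cite{LYY}. Its relation to the Monster \cite{Mi,LYY,Sa} is background for us, as it is in \cite{GL}, and is not used in the proofs.

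\medskip
\noindent{\bf Step II.} Let $h\in O(E)$ have order $3$ and fix no nonzero vector, and put $M':=\{(hx,x)\mid x\in E\}$.

\begin{thm}\label{A}
(i) The isometry $h$ has a lift $\hat h$, in the normalizer of the standard torus of $\Aut(V_E)$, which is conjugate to $r$. Hence $r\otimes1\otimes1$ and $\hat h\otimes1\otimes1$ are conjugate in $\Aut(V_{E^3})$.

(ii) $M+M'\cong Q$. For any Ising vectors $e_M$ and $e_{M'}$ supported at $M$ and $M'$, there is an isomorphism $U\to\la e_M,e_{M'}\ra$ which takes $e,f$ to $e_M,e_{M'}$.
\end{thm}

\noindent{\bf Step III.} The discriminant groups of $Q$ and $R$ are both $E/3E$. Regard $E$ as the ring of integral octonions, and let $L_\beta$ be the overlattice of $Q\perp R$ defined by the gluing map $\beta:y\mapsto v_1y$.

\begin{thm}\label{B}
The lattice $L_\beta$ is even, unimodular and rootless, so it is the Leech lattice $\Lambda$. It contains $Q$, and the annihilator of $Q$ is $R$. The VOA $U$ embeds in $V_\Lambda^+$.
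\end{thm}

\noindent{\bf Step IV.} Finally we compute the stabilizer.

\begin{thm}\label{C}
We have $O(Q\perp R)=\Sym_3\times O(E)\times O(E)$, and the stabilizer of $L_\beta$ in this group is isomorphic to $\Sym_3\times2{\cdot}\Alt_9$.
\end{thm}

In \eqref{twist} we check that the twisted gluing maps of \cite{GL} are equivalent to $\beta$. Thus Theorem \ref{A} gives Theorems 1.2 and 1.3 of \cite{GL}, and Theorems \ref{B} and \ref{C} give Theorems 1.4 and 1.5.

\subsection{Notation and quoted results}

\begin{center}
\begin{tabular}{|c|l|}
\hline
{\bf Notation}&{\bf Meaning}\\ \hline\hline
$q(x)$& $\frac12(x,x)$, half the norm; a root has $q(x)=1$\\ \hline
$s_a$& the reflection $x\mapsto x-(x,a)a$ in a root $a$\\ \hline
$L^*$, $O(L)$& the dual and the isometry group of a lattice $L$\\ \hline
$X^*$& the adjoint of a linear map $X$\\ \hline
$\bar E$, $\equiv$& $E/3E$, and congruence modulo $3$\\ \hline
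$2{\cdot}\Alt_9$& the unique nonsplit double cover of $\Alt_9$ \cite{Sch}\\ \hline
Ising vector& a conformal vector which generates $L(\frac12,0)$\\ \hline
\end{tabular}
\end{center}

Groups act on the left. Since $E$ is unimodular, the adjoint of an endomorphism of $E$ is again an endomorphism of $E$. Besides the basic properties of $E$ and of lattice VOAs, recalled where needed, we use four classical facts.

\begin{itemize}
\item[(F1)] There is a bilinear product $E\times E\to E$ with $q(xy)=q(x)q(y)$, namely that of the integral octonions \cite{Cox}, \cite[Chapter 9]{CS}.
\item[(F2)] The Clifford algebra of a nonsingular complex quadratic space of dimension $8$ is the algebra of $16\times16$ complex matrices \cite{Ch}.
\item[(F3)] A positive definite even unimodular lattice of rank $24$ without roots is isometric to $\Lambda$ \cite{Con}.
\item[(F4)] The group $E_8(\CC)$ has four classes of elements of order $3$. Their fixed subalgebras have types $E_7T_1$, $D_7T_1$, $E_6A_2$, $A_8$ and dimensions $134$, $92$, $86$, $80$ \cite[\S8.6]{Kac}.
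\end{itemize}

\section{The $3C$-node and a pair of Ising vectors}

\begin{nota}\label{vi}
Let $\epsilon_1,\dots,\epsilon_9$ be the standard basis of $\RR^9$. We use the model
\[
E=\Big\{x\in\tfrac13\ZZ^9\ \Big|\ \sum x_i=0,\ x_i-x_j\in\ZZ\text{ for all }i,j\Big\}.
\]
The sublattice for the $3C$-node is $A_8=E\cap\ZZ^9$, with Weyl group $\Sym_9$. Put $v_i:=3\epsilon_i-\frac13(1,\dots,1)\in E$. These vectors span $\RR\otimes E$, are permuted by $\Sym_9$, and satisfy
\begin{equation}\label{simplex}
q(v_i)=4,\qquad v_i-v_j\in3E,\qquad v_1+\dots+v_9=0.
\end{equation}
Since $(v_1,x)=3x_1$, we have $A_8=\{x\in E\mid(v_1,x)\equiv0\}$. We take $r:=\exp\big(\frac{2\pi i}3v_1(0)\big)$.
\end{nota}

\begin{nota}\label{QR}
We realize $Q$ and $R$ in $E^3$ as
\[
Q=\{(x_1,x_2,x_3)\mid x_1+x_2+x_3=0\},\qquad R=\{(y,y,y)\mid y\in E\}.
\]
Let $a_1=(0,1,-1)$, $a_2=(-1,0,1)$, $a_3=(1,-1,0)$ be roots of $A_2$, and put $M_k:=a_k\otimes E\cong\sqrt2E$. As an abelian group, $Q=M_1\oplus M_2$.
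\end{nota}

We follow \cite{FLM} for the VOA $V_L$ of an even lattice $L$. It is built from the central extension $\hat L$ of $L$ by $\la\kappa\ra\cong\ZZ_2$ with commutator $\kappa^{(x,y)}$, where $\kappa$ acts as $-1$. A lift of $x\in L$ gives a vector $e^x$, determined up to sign. The group $O(\hat L)$, an extension of $O(L)$ by $\mathrm{Hom}(L,\pm1)$, acts on $V_L$. It contains the involution $\theta$ which sends a lift $c$ of $x$ to $c^{-1}\kappa^{q(x)}$, and $V_L^+$ is the fixed subVOA of $\theta$. An isometric embedding $K\to L$ gives an embedding $V_K^+\to V_L^+$.

If $K\cong\sqrt2E$, then $\hat K$ splits. For each splitting $x\mapsto e^x$, the vector
\begin{equation}\label{ising}
\frac1{16}\omega_K+\frac1{32}\sum_{x\in K,\ (x,x)=4}e^x
\end{equation}
is an Ising vector in $V_K^+$ \cite{DLMN}, where $\omega_K$ is the Virasoro element of $V_K$. These are the Ising vectors \emph{supported at $K$}. They are permuted transitively by $\mathrm{Hom}(K,\pm1)$. The standard one for $M$, which we called $e$, comes from the splitting $e^{(x,x)}=e^x\otimes e^x$.

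\subsection{The Casimir tensor}

The VOA $V_E$ is generated by its weight one space, the Lie algebra $\mathfrak g$ of type $E_8$, and restriction identifies $\Aut(V_E)$ with $\Aut(\mathfrak g)=E_8(\CC)$.

\begin{lem}\label{inv}
For every $\sigma\in\Aut(V_E)$, the automorphism $\sigma\otimes\theta\sigma\theta$ fixes $e$.
\end{lem}

\begin{proof}
Let $\Omega\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor of the form $\la u,w\ra\mathbf 1=u_1w$. It is fixed by $\sigma\otimes\sigma$. Take the basis of $\mathfrak g$ which consists of an orthonormal basis $t_1,\dots,t_8$ of the Cartan subalgebra and the $e^x$ for the roots $x$. The dual basis is its image under $-\theta$. Hence
\[
-(1\otimes\theta)\Omega=\sum_it_i\otimes t_i+\sum_xe^x\otimes e^x.
\]
Let $\omega$ be the Virasoro element of $V_E\otimes V_E$. The vectors $(t_i,t_i)/\sqrt2$ are an orthonormal basis of $\CC\otimes M$, so $\omega_M=\frac12\omega+\frac12\sum t_i\otimes t_i$. Now \eqref{ising} becomes
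\begin{equation}\label{casimir}
e=\frac1{32}\big(\omega-(1\otimes\theta)\Omega\big),
\end{equation}
and $\sigma\otimes\theta\sigma\theta$ fixes both terms.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

(i) A lift of $h$ to $O(\hat E)$ has order $3$ or $6$. Its fourth power $\hat h$ is a lift of order $3$. It preserves the Cartan subalgebra, fixes no nonzero vector in it, and permutes the $240$ root spaces in $80$ orbits of length $3$. So its fixed space on $\mathfrak g$ has dimension $80$. The fixed space of $r$ has dimension $8+72=80$. By (F4), $\hat h=\sigma r\sigma^{-1}$ for some $\sigma\in\Aut(V_E)$.

(ii) Define a map from $Q$ onto $M+M'$ by
\[
a_1\otimes x\mapsto(x,x),\qquad a_2\otimes y\mapsto(h^2y,hy).
\]
It is an isometry on $M_1$ and on $M_2$. Since $h^2+h=-1$, the two images above have inner product $-(x,y)=(a_1\otimes x,a_2\otimes y)$. So the map is an isometry, and $M\cap M'=0$.

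By \eqref{inv}, $\sigma\otimes\theta\sigma\theta$ takes the pair $e$, $(r\otimes1)e$ to the pair $e$, $(\hat h\otimes1)e$. These two vectors are supported at $M$ and $M'$. As $M+M'$ is a direct sum of abelian groups, $\mathrm{Hom}(M+M',\pm1)$ acts transitively on such pairs. \qed

\section{Gluing $Q$ to $R$}

The dual lattices are
\begin{align*}
Q^*&=A_2^*\otimes E=\{\tfrac13(x_1,x_2,x_3)\mid x_i\in E,\ x_1+x_2+x_3=0,\ x_1\equiv x_2\equiv x_3\},\\
R^*&=\{\tfrac13(y,y,y)\mid y\in E\}.
\end{align*}
The classes of $x_1$ and of $y$ identify $Q^*/Q$ and $R^*/R$ with $\bar E$.

\begin{nota}
A \emph{gluing map} is a linear map $b:\bar E\to\bar E$ which preserves $q$ modulo $3$. It is invertible, since $\bar E$ is nonsingular. Let $L_b$ be the lattice of all vectors
\[
[x_1,x_2,x_3;y]:=\tfrac13(x_1-y,\,x_2-y,\,x_3-y)
\]
with $x_i,y\in E$, $\sum x_i=0$ and $x_1\equiv x_2\equiv x_3\equiv by$. For example, $L_1=E^3$. We have
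\begin{equation}\label{norm}
9\,q([x_1,x_2,x_3;y])=q(x_1)+q(x_2)+q(x_3)+3q(y).
\end{equation}
\end{nota}

\begin{lem}\label{glue}
Let $b$ be a gluing map.

(i) $L_b$ is even and unimodular, and $Q$ and $R$ are each other's annihilators in it.

(ii) If $L_b$ has a root, then $x\equiv by$ for some roots $x,y$ of $E$.
\end{lem}

\begin{proof}
(i) Every vector of $L_b$ is congruent modulo $Q$ to some $[x,x,-2x;y]$, on which $q$ takes the value $\frac13(2q(x)+q(y))\in\ZZ$. Since $L_b\le Q^*\perp R^*$, it follows that $L_b$ is even. It contains $Q\perp R$, of determinant $3^{16}$, with index $3^8$, so it is unimodular. The vectors with $y=0$ form $Q$, and those with all $x_i=0$ form $R$.

(ii) For a root, the right side of \eqref{norm} is $9$. A nonzero vector of $Q$ has at least two nonzero coordinates, so is not a root. Hence $1\le q(y)\le3$. Then $y\notin3E$, so each $q(x_i)$ is a positive integer congruent to $q(y)$, whence $q(x_i)\ge q(y)$. Thus $9\ge6q(y)$, and $q(y)=1$. The $q(x_i)$ are now congruent to $1$ and have sum $6$, so one of them equals $1$.
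\end{proof}

\section{Nine multiplications and the group $2{\cdot}\Alt_9$}

\begin{nota}
For $a\in E$, let $\lambda_a$ be the map $x\mapsto ax$ of (F1). Put $\beta_i:=\lambda_{v_i}$ and $\beta:=\beta_1$. By \eqref{simplex},
\begin{equation}\label{beta}
q(\beta_ix)=4q(x),\qquad\beta_i\equiv\beta,\qquad\beta_1+\dots+\beta_9=0.
\end{equation}
In particular, $\beta$ reduces to a gluing map. Define
\[
G:=\{(g,g')\in O(E)\times O(E)\mid g\beta g'^{-1}\equiv\beta\}.
\]
\end{nota}

\begin{lem}\label{nine}
If an endomorphism $\phi$ of $E$ doubles lengths and $\phi\equiv\beta$, then $\phi$ is one of $\beta_1,\dots,\beta_9$.
\end{lem}

\begin{proof}
Fix $i$. Then $X:=\frac13(\phi-\beta_i)$ is an endomorphism of $E$ of operator norm at most $\frac43$. So $P:=1-X^*X$ is a self-adjoint endomorphism of $E$ with eigenvalues in $[-\frac79,1]$. A root is therefore either fixed by $P$ or made shorter, and in the second case it is sent to $0$. The kernels of $P$ and $P-1$ are orthogonal and the root system is irreducible, so $P=1$ or $P=0$.

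If $P=1$, then $\phi=\beta_i$. If $P=0$, then $X$ is an isometry, so for a root $x$,
\[
9=q(\phi x-\beta_ix)=8-(\phi x,\beta_ix).
\]
This cannot hold for all $i$, because $\sum\beta_ix=0$.
\end{proof}

\begin{nota}
Let $(g,g')$ act on $E\perp E$ as $\diag(g,g')$. For $a\in E$, put
\[
\Gamma(a):=\begin{pmatrix}0&\lambda_a\\ \lambda_a^*&0\end{pmatrix}.
\]
By (F1), $\lambda_a^*\lambda_a=\lambda_a\lambda_a^*=q(a)$. Thus $\Gamma(a)^2=q(a)$ and $\Gamma(a)\Gamma(x)+\Gamma(x)\Gamma(a)=(a,x)$. By (F2), the $\Gamma(x)$ generate the full matrix algebra over $\CC$, so only scalars commute with all of them. If $a$ is a root, then $\Gamma(a)$ is an isometry of $E\perp E$ which exchanges the summands, and
\begin{equation}\label{refl}
\Gamma(a)\Gamma(x)\Gamma(a)^{-1}=-\Gamma(s_ax).
\end{equation}
\end{nota}

\begin{prop}\label{group}
$G\cong2{\cdot}\Alt_9$. It is generated by the products $\Gamma(a)\Gamma(a')$, where $a,a'$ are roots of $A_8$.
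\end{prop}

\begin{proof}
Let $\gamma=(g,g')\in G$. By \eqref{nine}, the map $\phi\mapsto g\phi g'^{-1}$ permutes the $\beta_i$. So conjugation by $\gamma$ permutes the $\Gamma(v_i)$. Since the $v_i$ span, we get a homomorphism $\pi:G\to\Sym_9$ with
\[
\gamma\,\Gamma(x)\,\gamma^{-1}=\Gamma(\pi(\gamma)x)\quad\text{for all }x\in E.
\]
Its kernel consists of scalars, so is $\{\pm1\}$.

Let $a,a'$ be roots of $A_8$. The isometry $\Gamma(a)\Gamma(a')$ preserves both summands. By \eqref{refl}, it conjugates $\Gamma(v_1)$ to $\Gamma(s_as_{a'}v_1)\equiv\Gamma(v_1)$. So it lies in $G$, and its image is $s_as_{a'}$. Therefore $\pi(G)\ge\Alt_9$.

Suppose that $\pi(\gamma)$ is a transposition $s_a$. Then $\Gamma(a)\gamma$ anticommutes with every $\Gamma(x)$. So does $J:=\diag(1,-1)$. Hence $J\Gamma(a)\gamma$ is a scalar, which is absurd because it exchanges the summands. Therefore $\pi(G)=\Alt_9$.

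If $(a,a')=0$, the two preimages $\pm\Gamma(a)\Gamma(a')$ of the involution $s_as_{a'}$ have square $-1$. So the extension does not split, and the given products generate $G$.
\end{proof}

\section{The isometries of $Q\perp R$}

Let $\Sym_3$ permute the three coordinates, and let $(g,g')\in O(E)\times O(E)$ act by $g$ on the coordinates of $Q$ and by $g'$ on those of $R$.

\begin{lem}\label{isom}
$O(Q\perp R)=\Sym_3\times O(E)\times O(E)$. The element $(p,g,g')$ takes $L_b$ to $L_{gbg'^{-1}}$.
\end{lem}

\begin{proof}
The norm $4$ vectors of $Q\perp R$ are the $a\otimes x$ with $a$ a root of $A_2$ and $x$ a root of $E$. They span $Q$, so $O(Q\perp R)=O(Q)\times O(R)$.

Join two of them, $w$ and $w'$, if $(w,w')=2$ and $w+w'\notin3Q^*$. A pair with inner product $2$ has one of the forms
\[
a\otimes x,\ a'\otimes x\ \text{ with }(a,a')=1,\qquad\quad a\otimes x,\ a\otimes x'\ \text{ with }(x,x')=1.
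\]
The first pair is not joined, since $a+a'\in3A_2^*$. The second is joined, since the coordinates $0,\pm(x+x')$ of its sum are not congruent. The relation $(x,x')=1$ makes the roots of $E$ into a connected graph. So our graph has three components, and they span $M_1,M_2,M_3$.

Thus $O(Q)$ permutes the $M_k$, and $\Sym_3$ realizes each permutation once. An isometry which preserves every $M_k$ has the form $a_k\otimes x\mapsto a_k\otimes g_kx$ with $g_k\in O(E)$. From $\sum a_k=0$ we get $\sum a_k\otimes g_kx=0$, that is, $g_1=g_2=g_3$. This proves the first statement. The second is immediate from the definition of $L_b$.
\end{proof}

\section{The Leech overlattice}

\begin{lem}\label{rootless}
$L_\beta$ has no roots.
\end{lem}

\begin{proof}
Otherwise \eqref{glue} gives roots $x,y$ of $E$ with $x\equiv\beta_iy$ for all $i$. The vectors $x$ and $\beta_iy$ have different lengths, so their difference is a nonzero vector of $3E$. Hence
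\[
9\le q(\beta_iy-x)=5-(\beta_iy,x)\quad\text{for all }i.
\]
This is impossible, because $\sum\beta_iy=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The statements on lattices follow from \eqref{glue}, \eqref{rootless} and (F3). By Theorem \ref{A}(ii), $U$ embeds in $V_{M+M'}^+\cong V_Q^+\subset V_\Lambda^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The lattice $L_b$ determines the gluing map $b$. So, by \eqref{isom}, the stabilizer of $L_\beta$ is $\Sym_3\times G$. Now use \eqref{group}.
\end{proof}

\begin{coro}
In $O(\Lambda)$, the common stabilizer of $M_1$ and $M_2$ is $G\cong2{\cdot}\Alt_9$. The normalizer of the group of cyclic coordinate permutations is $\Sym_3\times G$.
\end{coro}

\begin{proof}
The first group preserves $Q=M_1+M_2$, and the second preserves the fixed sublattice $R$. So both lie in $\Sym_3\times G$, where the assertions are clear.
\end{proof}

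\subsection{The twisted gluing maps of Griess and Lam}

It remains to identify $L_\beta$ with the lattice of \cite[Theorem 1.5]{GL}. Reduced modulo $3$, the matrices $\Gamma(x)$ give the action of $\Spin(\bar E)=\Spin^+(8,3)$ on the sum $\bar E\oplus\bar E$ of its half-spin modules. Let $t$ be the reflection of $\bar E$ in the class of $v_1$; it commutes with $\Sym_9$. Let $K_0$ be the preimage in $\Spin(\bar E)$ of the determinant $1$ subgroup of $\Sym_9\times\la t\ra$, and let $K$ be the preimage of $\Alt_9$. These are the groups of \cite[Section 4]{GL}, where triality serves to make $K_0$ act on the discriminant group as on a half-spin module.

Griess and Lam start with a gluing map $\alpha$ which comes from $O(E)$, so that $L_\alpha\cong E^3$, and twist it by an element $u\in K_0\setminus K$. They write the twist as a conjugation. If the two actions of $u$ were identified by $\alpha$, conjugation would give back $\alpha$. We therefore read it as the map $u\alpha$, whose stabilizer projects onto the group $O(E)\cap uO(E)u^{-1}$ named in \cite[Section 6.1]{GL}.

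\begin{prop}\label{twist}
Let $\alpha\in O(E)$, and let $u\in K_0\setminus K$ act on $\bar E$ by either half-spin representation. Then an element of $O(Q\perp R)$ takes $L_\beta$ to $L_{u\alpha}$. Hence Theorems \ref{B} and \ref{C} hold for $L_{u\alpha}$.
\end{prop}

\begin{proof}
By \eqref{group}, $K$ is the reduction of $G$. Take $a=\epsilon_2-\epsilon_3$, a root orthogonal to $v_1$. Since $q(v_1)\equiv q(a)=1$, the matrix
\[
\Gamma(v_1)\Gamma(a)=\diag(\beta\lambda_a^*,\ \beta^*\lambda_a)=\diag(\beta\lambda_a^*,\ -\lambda_a^*\beta)
\]
reduces to an element of $\Spin(\bar E)$ over $ts_a$. So $u$ is the reduction of $\gamma\Gamma(v_1)\Gamma(a)$ for some $\gamma\in G$. As $\lambda_a^*\in O(E)$, we get in either representation $u\alpha\equiv g\beta g'^{-1}$ for some $g,g'\in O(E)$. Apply \eqref{isom}.
\end{proof}

\begin{rem}
The loss of half the Weyl group can be seen in \eqref{refl}. A reflection $s_a$ of $A_8$ does lift to an isometry $\Gamma(a)$ of $E\perp E$. But this lift exchanges the copy of $E$ which belongs to $Q$ with the copy which belongs to $R$. Only products of an even number of reflections act on $Q\perp R$.
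\end{rem}

\end{document}
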